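\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{Simpler Fully Dynamic Algorithms for Transitive Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transitive reduction of a digraph is a minimal subgraph with the same reachability relation. Goranci, Karczmarz, Momeni and Parotsidis (2025) showed that one can be maintained under insertions and deletions in $O(m+n\log n)$ amortized time, deterministically, and in $O(m+n^{1.585})$ worst-case time, with randomization.

We give short proofs of both results. Our amortized algorithm supports the same batched updates and relies on no earlier dynamic data structure. A single pruning rule maintains reachability and strong components together, and the counters that drive the rule also detect redundant edges. For the worst-case algorithm, we replace an analysis of cycle covers by a count of walks. A further simplification lowers the bound to $O(m+n^{1.579})$.
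\end{abstract}

\section{Introduction}

To sparsify a graph is to discard edges while retaining some property. When the property is reachability and no further edge can be discarded, the result is a \emph{transitive reduction}, a notion that goes back to Aho, Garey and Ullman~\cite{AGU72}. In a directed acyclic graph (DAG) the reduction is unique: it consists of the edges that are the only path between their endpoints. In a general digraph one must also thin out each strongly connected component (SCC) and choose among the edges that join the same two SCCs.

La Poutr\'e and van Leeuwen~\cite{LPvL88} maintained transitive reductions under insertions alone and under deletions alone. The first fully dynamic algorithms are due to Goranci, Karczmarz, Momeni and Parotsidis~\cite{GKMP25}. Their algorithms for DAGs are short, but those for general digraphs are considerably harder, because a single update can create or destroy many SCCs. In this paper we show that the general case also has a short solution.

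\subsection{Our results}

Throughout, $n$ is the number of vertices and $m$ is the current number of edges.

\paragraph{Amortized bounds.}
An \emph{insertion centered at $u$} adds any set of edges incident to $u$. A \emph{deletion} removes any set of edges. Our main contribution is a new proof of the following result~\cite[Theorem~1.2]{GKMP25}.

\begin{theorem}\label{thm:main}
A transitive reduction of a digraph that starts with no edges can be maintained deterministically, under centered insertions and arbitrary deletions, in $O(m+n\log n)$ amortized time per update and $O(n^2)$ space.
\end{theorem}

Precisely, any sequence of updates takes $O(\sum_i (m_i+n\log n))$ time, where $m_i$ is the number of edges after update $i$. The reduction is listed explicitly after every update.

The original proof calls the data structure of Roditty and Zwick~\cite{RZ16} for the SCCs of nested graphs, and extends their decremental reachability trees with a second pointer per SCC. It also maintains lists of parallel edges, and updates a counter and a flag for each edge through a case analysis. Of all this we keep only the counter. Apart from linear-time graph search, the one result we import is a static algorithm for thinning out a single SCC (Theorem~\ref{thm:scss}), which \cite{GKMP25} uses in the same way.

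\paragraph{Worst-case bounds.}
A \emph{vertex update} changes any edges incident to one vertex, and an \emph{edge update} inserts or deletes one edge. Fix $\omega\in(2,2.372]$ such that $n\times n$ matrices can be multiplied with $O(n^\omega)$ operations~\cite{WXXZ24}.

\begin{theorem}\label{thm:alg}
A transitive reduction of a digraph can be maintained by Monte Carlo algorithms with worst-case time
\begin{enumerate}[label=(\arabic*)]
\item $O(n^2)$ per vertex update, or
\item $O(n^{1.579}+m)$ per edge update.
\end{enumerate}
Both use $O(n^\omega)$ preprocessing time and $O(n^2)$ space, and are correct with high probability over polynomially many updates.
\end{theorem}

This is \cite[Theorem~1.4]{GKMP25}, with $1.579$ in place of $1.585$. The gain does not come from newer matrix multiplication bounds.

\subsection{Related work}

Several of our ingredients are known. Rooting a decremental structure at each insertion center, and assigning a path to its most recently updated vertex, are techniques of King~\cite{Kin99} and of Roditty and Zwick~\cite{RZ16}. Pruning vertices that have lost all their entering edges is Italiano's method for DAGs~\cite{Ita88}. \L{}\k{a}cki~\cite{Lac13} maintains an SCC under deletions by singling out one vertex, recursing on the rest, and pruning in the resulting DAG. We apply his recursion along the order of the insertion centers. The nested components that arise are those of the elimination tree of Eisenstat and Liu~\cite{EL05}. Paying for a split through its smaller side goes back to Even and Shiloach~\cite{ES81} and is also used in~\cite{RZ16}.

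From~\cite{GKMP25} we take the separation of edges inside and between SCCs, and the idea of counting witnesses for each edge. We also take the form of their algebraic test and their treatment of large SCCs by a hitting set~\cite{UY91}. Counting walks by a matrix inverse is classical, and appears in dynamic algorithms in, for example, \cite{San05}. For DAGs, a recent preprint~\cite{MM26} lowers the worst-case bound for edge updates to $\widetilde O(n^{1.49987}+m)$.

\subsection{Organization}

Section~\ref{sec:prelim} reduces the problem to one question about pairs of SCCs, and Section~\ref{sec:overview} outlines how we answer it. Theorems~\ref{thm:main} and~\ref{thm:alg} are proved in Sections~\ref{sec:comb} and~\ref{sec:alg}, respectively.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph theory.}
The digraph $G=(V,E)$ has no loops or repeated edges, and $xy$ denotes an edge from $x$ to $y$. A walk may repeat vertices and may have length zero. Contracting every SCC gives a DAG, the \emph{condensation}. The SCCs can be found in $O(m+n)$ time~\cite{Tar72}.

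\paragraph{Transitive reduction.}
As in~\cite{GKMP25}, a transitive reduction is an inclusion-minimal spanning subgraph with the same reachability relation as $G$. Inside the SCCs we use the following static result.

\begin{theorem}[\cite{GKRST91}]\label{thm:scss}
An inclusion-minimal strongly connected spanning subgraph of a strongly connected digraph can be computed deterministically in $O(m+n\log n)$ time.
\end{theorem}

For distinct SCCs $X$ and $Y$, the set $F$ of all edges from $X$ to $Y$, if nonempty, is called a \emph{group}. A \emph{detour} for $F$ is a walk from $X$ to $Y$ that visits a vertex outside $X\cup Y$. The group is \emph{redundant} if it has a detour.

A detour cannot visit $Y$ before an outside vertex, or $X$ after one, since that vertex would then belong to $Y$ or to $X$. So a detour avoids $F$ and enters $Y$ from a vertex outside $X\cup Y$. Conversely, every walk from $X$ to $Y$ that avoids $F$ is a detour.

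\begin{lemma}\label{lem:output}
If each group $F$ can be tested for redundancy in $O(|F|)$ time, then a transitive reduction can be computed in $O(m+n\log n)$ time.
\end{lemma}

\begin{proof}
Compute the SCCs and collect the groups by radix sort. Apply Theorem~\ref{thm:scss} to each SCC, and keep one edge from each non-redundant group. A longest path between two given nodes of the condensation uses only non-redundant groups, so reachability is preserved. Removing an edge kept between $X$ and $Y$ leaves no walk from $X$ to $Y$. Removing an edge kept inside an SCC breaks that SCC, because walks between its vertices never leave it.
\end{proof}

For the minimum-size reduction of~\cite{AGU72}, which need not be a subgraph, one puts a cycle on each SCC instead, and Theorem~\ref{thm:scss} is not needed.

\section{Technical overview}\label{sec:overview}

\paragraph{The combinatorial data structure.}
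We order the vertices by the last time they were a center. For each vertex $z$ we record what $z$ reaches, and what reaches $z$, in the subgraph $G_z$ induced by $z$ and all older vertices. This subgraph only shrinks until $z$ is a center again. If the SCCs of $G_z-z$ are known, then reachability from and to $z$ is a problem on a DAG, which is solved by counting edges and pruning. Its solution gives the SCCs of $G_z$, and these are exactly what the next vertex in the order needs. One pass from old to new therefore handles a deletion.

A detour for a group from $X$ to $Y$ either contains a vertex newer than all of $X\cup Y$ or it does not. In the first case its newest vertex records it. In the second it shows up as a surplus in one of the pruning counters.

\paragraph{The algebraic data structure.}
Let $W$ be the adjacency matrix with a variable on each edge. The entries of $(I-W)^{-1}$ enumerate walks. A walk uses a given group at most once, so the walks through the group can be subtracted off, and the detours remain.

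\section{Combinatorial Dynamic Transitive Reduction}\label{sec:comb}

We keep $V$ in a linear order, initially arbitrary, and move $u$ to the end whenever an insertion is centered at $u$. If $v<z$, we call $v$ \emph{older} and $z$ \emph{newer}. Let $G_z$ be the subgraph induced by $\{v:v\le z\}$. Within $G_z$, let $D_z$ be the set of vertices reachable from $z$, let $A_z$ be the set of vertices that reach $z$, and let $S_z=A_z\cap D_z$.

The \emph{blocks} of $z$ are $\{z\}$ and the SCCs of $G_z-z$. Both $A_z$ and $D_z$ are unions of blocks, and
\begin{equation}\label{eq:merge}
\text{merging the blocks inside $S_z$ into one set yields the SCCs of $G_z$.}
\end{equation}
An edge of $G_z$ is \emph{crossing} if its endpoints lie in different blocks of $z$. We use three kinds of counters.
\begin{itemize}
\item $\inn_z(v)$ is the number of crossing edges $wv$ with $w\in D_z$.
\item $\out_z(v)$ is the number of crossing edges $vw$ with $w\in A_z$.
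\item $c(xy)$ is the number of \emph{witnesses} of the edge $xy$. A witness is a vertex $z$ with $x\in A_z\setminus S_z$ and $y\in D_z\setminus S_z$.
\end{itemize}
For a block $C$, we write $\inn_z(C)$ and $\out_z(C)$ for the sums over its vertices.

\begin{lemma}\label{lem:test}
Let $F$ be the group from $X$ to $Y$, and let $p$ be the newest vertex of $X\cup Y$. Then $F$ is redundant if and only if at least one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item $p\in X$ and $\inn_p(Y)>|F|$.
\item $p\in Y$ and $\out_p(X)>|F|$.
\item $c(e)>0$ for every $e\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing all edges exchanges (1) and (2), so assume $p\in X$. Then $X\subseteq D_p$, and $Y$ is a block of $p$. The number $\inn_p(Y)$ counts the edges of $F$ and the edges entering $Y$ from $D_p\setminus(X\cup Y)$. Hence (1) holds exactly when $F$ has a detour in $G_p$.

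Suppose that $F$ is redundant and (1) fails. Let $z$ be the newest vertex on some detour. Then $z>p$, so $G_z$ contains $X$, $Y$ and the detour. Thus $X\subseteq A_z$ and $Y\subseteq D_z$. Since $z\notin X\cup Y$, neither set meets $S_z$. So $z$ witnesses every edge of $F$, and (3) holds.

It remains to show that (3) implies redundancy. Suppose instead that $F$ has no detour, and that every $e=xy\in F$ has a witness $z(e)$. Take a walk in $G_{z(e)}$ from $x$ through $z(e)$ to $y$. It is not a detour, so it uses an edge $f(e)=x'y'$ of $F$. This edge cuts it into a walk from $x$ to $x'$ and a walk from $y'$ to $y$, one of which contains $z(e)$.

The map $f\colon F\to F$ has a cycle, possibly of length one. Choose $e=xy$ on this cycle with $z=z(e)$ newest. All the walks attached to edges of the cycle lie in $G_z$. Those between tails join into a closed walk through $x$, and those between heads join into a closed walk through $y$. One of these two contains $z$. So $x\in S_z$ or $y\in S_z$, contrary to $z$ being a witness of $xy$.
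\end{proof}

One edge of $F$ would not suffice in (3). For example, take $y<x<z<p$ with edges $xz,zp,px,xy,zy$. Then $z$ witnesses $xy$, although the group $\{xy,zy\}$ is not redundant.

\paragraph{The data structure.}
Every vertex $z$ that has ever been a center has a \emph{level}, which stores:
\begin{itemize}
\item the blocks of $z$, as doubly linked lists, with a pointer from each vertex to its block;
\item $A_z$ and $D_z$ as bit arrays, and $S_z$ as a doubly linked list with its size;
\item $\inn_z$ and $\out_z$ for every vertex and every block.
\end{itemize}
The vertices without a level form a prefix of the order and span no edge. They are therefore never witnesses, and never the vertex $p$ of Lemma~\ref{lem:test}. Initially there are no levels.

The graph is stored only once, with $c(e)$ attached to each edge $e$. The edges at a vertex $v$ are listed in the order of their other endpoints, so those belonging to $G_z$ form a prefix of the list. Whenever the edge set changes, we rebuild the lists by bucket sort in linear time.

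\begin{invariant}\label{inv}
Between updates, all levels and all counters $c(e)$ are correct for the current graph and order.
\end{invariant}

\subsection{Edge insertions}

An insertion centered at $u$ is handled in three steps.
\begin{enumerate}
\item Temporarily delete all edges at $u$, using the procedure of Section~\ref{sec:del}.
\item Erase $u$ from all newer levels, and discard the level of $u$ if there is one.
\item Move $u$ to the end of the order, and add its old and new edges, each with $c=0$. Build a level for $u$ from scratch, and increment $c(e)$ for every edge $e$ that $u$ witnesses.
\end{enumerate}

\begin{lemma}\label{lem:ins}
If deletions preserve Invariant~\ref{inv}, then so do insertions. An insertion costs one deletion and $O(m+n)$ further time.
\end{lemma}

\begin{proof}
\underline{Correctness:} after Step~1 the vertex $u$ is isolated. It witnesses no edge, and in each newer level $z$ it is a singleton block outside $A_z\cup D_z$ with zero counters. So Step~2 leaves a correct structure for $G-u$. Step~3 changes no graph $G_z$ with $z\ne u$.

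\underline{Update time:} Step~2 takes constant time per level. Step~3 needs the SCCs of $G-u$, two graph searches from $u$, and a pass over the edges.
\end{proof}

\subsection{Edge deletions}\label{sec:del}

We write $A$, $D$ and $S=A\cap D$ for the sets currently stored in a level $z$. During a deletion these sets and the stored blocks may be out of date. The counters always refer to the \emph{stored} sets and blocks and to the remaining edges. We use two operations, each of which keeps the counters consistent in this sense.

\begin{description}
\item[\textnormal{\textsc{Split}$(B,K)$.}]
Here $B$ is a nonempty subset of a block $C$ with $|B|\le|C|/2$, and $K$ lists the edges between $B$ and $C\setminus B$ in both directions. Move the vertices of $B$ to a new block, transferring their contributions to the block sums. Then enter the edges of $K$, which have just become crossing, in the counters $\inn_z$ and $\out_z$. This takes $O(|B|+|K|)$ time.

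\item[\textnormal{\textsc{Drop}.}]
To drop a block $C$ from $D$ or from $A$, remove its vertices from that set, and from $S$, one at a time. For each vertex, scan its edges $e$ in $G_z$ and correct their contributions to $\inn_z$, $\out_z$ and $c(e)$. This takes constant time per vertex and per scanned edge.
\end{description}

To perform a deletion, first remove the given edges from $G$. Subtract each of them from the counters of the levels that contain it, which form a suffix of the order. Then process the levels from oldest to newest, as follows.
\begin{enumerate}
\item Execute, in order, the splits received from the previous level. Forward to the next level those whose block is disjoint from $S$.
\item While some block $C\ne\{z\}$ satisfies $C\subseteq D$ and $\inn_z(C)=0$, or $C\subseteq A$ and $\out_z(C)=0$, drop $C$ from that set.

Whenever this shrinks $S$ to $S'=S\setminus C$, send \textsc{Split}$(B,K)$ to the next level. Here $B$ is the smaller of $C$ and $S'$, and $K$ lists the edges between $C$ and $S'$, found by scanning the edges at $C$.
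\end{enumerate}
The oldest level receives nothing, and the newest sends nothing. Each level keeps a list of the blocks that qualify for Step~2, at constant cost per change to a block or counter.

\begin{lemma}\label{lem:del}
A deletion preserves Invariant~\ref{inv}.
\end{lemma}

\begin{proof}
We show by induction along the order that each level has the correct blocks after Step~1 and the correct sets after Step~2. The counters are then correct too. At the oldest level, $G_z-z$ has no edges, so the blocks are singletons and need no change.

\underline{The sets.} Suppose that level $z$ has the correct blocks after Step~1. Let $D_z$ refer to the new graph. At this point $D\supseteq D_z$, since edges were only deleted. Step~2 preserves this inclusion: a walk from $z$ to a block $C\neq\{z\}$ enters $C$ by a crossing edge from $D_z\subseteq D$, so $\inn_z(C)>0$.

Suppose that $D\ne D_z$ when Step~2 ends. Among the blocks in $D\setminus D_z$, let $C$ be the first in a topological order of the condensation of $G_z-z$. Since $\inn_z(C)>0$, an edge enters $C$ from another block $C'\subseteq D$. This block is $\{z\}$ or precedes $C$, so $C'\subseteq D_z$. But then $C\subseteq D_z$, a contradiction. Hence $D=D_z$, and symmetrically $A=A_z$.

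\underline{The blocks of the next level.} Let $\mathcal Q$ be the stored partition of level $z$ with the blocks inside $S$ merged into one set. A split in Step~1 changes $\mathcal Q$ exactly when it is forwarded. A drop in Step~2 changes $\mathcal Q$ exactly when it causes a split to be sent. In both cases the split sent describes the change. By~\eqref{eq:merge}, the splits sent therefore turn the SCCs of the old $G_z$ into those of the new $G_z$.

The next vertex $z'$ has $G_{z'}-z'=G_z$. So these splits, with the same edge lists, turn the old blocks of $z'$ into the new ones.
\end{proof}

\subsection{Time and space complexity}

\begin{lemma}\label{lem:cost}
A level built when $G$ has $m_0$ edges costs $O(m_0+n\log n)$ time over its whole life, plus constant time per update.
\end{lemma}

\begin{proof}
During the life of the level, its graph, its blocks and its sets $A$ and $D$ only shrink. Each edge is deleted at most once and becomes crossing at most once. A vertex moved by a split lands in a block of at most half the previous size, so it moves at most $\log_2 n$ times. This pays for all splits that the level executes or forwards.

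Each vertex is dropped at most once from $A$ and at most once from $D$, so the drops cost $O(m_0+n)$. They also pay for the splits created in Step~2, because $|B|\le|C|$ and only edges at $C$ are scanned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:ins} and~\ref{lem:del}, Invariant~\ref{inv} always holds. After each update we find the newest vertex of each SCC. Lemma~\ref{lem:test} then tests each group $F$ in $O(|F|)$ time, and Lemma~\ref{lem:output} produces the reduction.

Update $i$ builds at most one level, and we charge the lifetime cost $O(m_i+n\log n)$ of that level to it. Its remaining work is $O(m_{i-1}+m_i+n\log n)$. Summing over $i$ gives the time bound.

There are at most $n$ levels, each of size $O(n)$. The graph and the splits waiting between two levels take $O(m+n\log n)$ space. The total is $O(n^2)$.
\end{proof}

\section{Algebraic Dynamic Transitive Reduction}\label{sec:alg}

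We work over a prime field $\mathbb F_q$ with $q$ a sufficiently large polynomial in $n$, and count field operations at unit cost. An $s\times s$ matrix can be inverted in $O(s^\omega)$ time~\cite{BH74}. For edge updates we also need Sankowski's data structure, in its original form.

\begin{theorem}[\cite{San04}]\label{thm:san}
Let an $n\times n$ matrix over a field undergo changes of single entries that keep it invertible. With $O(n^\omega)$ preprocessing time and $O(n^2)$ space, one can process a change in $O(n^{1.575})$ time and report any entry of the inverse in $O(n^{0.575})$ time. Both bounds are worst-case.
\end{theorem}

\subsection{The data structure}

Take a variable $w_{xy}$ for each ordered pair of vertices. Let $W_{xy}=w_{xy}$ if $xy\in E$, and $W_{xy}=0$ otherwise. The polynomial $\det(I-W)$ has constant term $1$, so $M=(I-W)^{-1}$ exists. As a formal power series, $M=\sum_{k\ge0}W^k$. Thus $M_{st}$ is the sum, over all walks from $s$ to $t$, of the product of the variables along the walk.

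\begin{lemma}\label{lem:walk}
Let $F$ be the group from $X$ to $Y$, and let $r\in X$ and $t\in Y$. Then $F$ is redundant if and only if
\[
\Delta=M_{rt}-\sum_{xy\in F}M_{rx}\,w_{xy}\,M_{yt}
\]
is not identically zero.
\end{lemma}

\begin{proof}
Since $Y$ does not reach $X$, no walk uses $F$ twice. So the sum counts each walk from $r$ to $t$ that uses $F$ exactly once, and $\Delta$ enumerates the walks from $r$ to $t$ that avoid $F$. Such a walk exists if and only if $F$ is redundant. In that case one of them is a simple path, and its monomial has coefficient $1$ in $\Delta$.
\end{proof}

During preprocessing we replace the variables by independent uniform elements of $\mathbb F_q$. The polynomials $\det(I-W)$ and $\det(I-W)^2\Delta$ have degree at most $2n$. Fix a graph, and fix $r$ and $t$ for each group independently of the substitution. By the Schwartz--Zippel lemma, with probability $1-O(n^3/q)$ the matrix stays invertible and every nonzero $\Delta$ stays nonzero. A union bound covers polynomially many graphs. As long as the tests are right, the output is determined by the updates and reveals nothing about our random choices.

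From now on $W$ and $M$ denote the numerical matrices. Given the entries of $M$ that occur in $\Delta$, we can test $F$ in $O(|F|)$ time and apply Lemma~\ref{lem:output}.

\subsection{Maintaining the required entries of the inverse}

We use the Sherman--Morrison formula. Adding $ab^{\top}$ to $I-W$ changes its inverse to
\begin{equation}\label{eq:sm}
M-\frac{(Ma)(b^{\top}M)}{1+b^{\top}Ma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For (1), store all of $M$. Treat a vertex update as a change of the outgoing edges followed by a change of the incoming edges. Each has rank at most one, so \eqref{eq:sm} handles it in $O(n^2)$ time.

For (2), put $\sigma=n^{1/\omega}$. Call an SCC \emph{heavy} if it has at least $\sigma$ vertices, and \emph{light} otherwise. During preprocessing, sample a set $H$ of $\Theta((n/\sigma)\log n)$ random vertices. With high probability, $H$ meets every heavy SCC that arises in polynomially many updates. We run Theorem~\ref{thm:san} on $I-W$, and make two sets of entries available after each update.
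\begin{enumerate}[label=(\alph*)]
\item \emph{The entries $M_{xy}$ with $xy\in E$, and the rows and columns indexed by $H$.} We store these. Before entry $(i,j)$ of $W$ changes, we query column $i$ and row $j$ of $M$, in $O(n^{1.575})$ time. Then \eqref{eq:sm} updates each stored entry in constant time. A new edge needs one more query.

\item \emph{The submatrix $M[C,C]$ of each light SCC $C$.} We recompute these from scratch. In a topological order of the SCCs, $I-W$ is block triangular, so $M[C,C]=(I-W[C,C])^{-1}$. The inversions take $O(\sum_C|C|^\omega)=O(n\sigma^{\omega-1})$ time.
\end{enumerate}

To test the group $F$ from $X$ to $Y$, pick an edge $x_0y_0\in F$. Take $r\in H\cap X$ if $X$ is heavy, and $r=x_0$ otherwise. Take $t\in H\cap Y$ if $Y$ is heavy, and $t=y_0$ otherwise. The entry $M_{rt}$ is always in (a). The entries $M_{rx}$ with $x\in X$ are in (a) if $X$ is heavy and in (b) if it is light. The same holds for the entries $M_{yt}$ with $y\in Y$. The update time is therefore
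\[
O\bigl(n^{1.575}+n|H|+n\sigma^{\omega-1}+m\bigr)
=O\bigl(n^{1.575}+n^{2-1/\omega}\log n+m\bigr),
\]
and $2-1/\omega<1.5785$. In both parts, preprocessing takes $O(n^\omega)$ time, and the space used is $O(n^2)$.
\end{proof}

\begin{thebibliography}{GKRST91}
\small

\bibitem[AGU72]{AGU72}
A.~V. Aho, M.~R. Garey and J.~D. Ullman.
The transitive reduction of a directed graph.
\emph{SIAM J. Comput.} 1(2), 1972.

\bibitem[BH74]{BH74}
J.~R. Bunch and J.~E. Hopcroft.
Triangular factorization and inversion by fast matrix multiplication.
\emph{Math. Comp.} 28, 1974.

\bibitem[EL05]{EL05}
S.~C. Eisenstat and J.~W.~H. Liu.
The theory of elimination trees for sparse unsymmetric matrices.
\emph{SIAM J. Matrix Anal. Appl.} 26(3), 2005.

\bibitem[ES81]{ES81}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
\emph{J. ACM} 28(1), 1981.

\bibitem[GKMP25]{GKMP25}
G.~Goranci, A.~Karczmarz, A.~Momeni and N.~Parotsidis.
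Fully dynamic algorithms for transitive reduction.
arXiv:2504.18161, 2025.

\bibitem[GKRST91]{GKRST91}
P.~Gibbons, R.~M. Karp, V.~Ramachandran, D.~Soroker and R.~E. Tarjan.
Transitive compaction in parallel via branchings.
\emph{J. Algorithms} 12(1):110--125, 1991.

\bibitem[Ita88]{Ita88}
G.~F. Italiano.
Finding paths and deleting edges in directed acyclic graphs.
\emph{Inform. Process. Lett.} 28(1), 1988.

\bibitem[Kin99]{Kin99}
V.~King.
Fully dynamic algorithms for maintaining all-pairs shortest paths and transitive closure in digraphs.
In \emph{FOCS}, 1999.

\bibitem[\L{}\k{a}c13]{Lac13}
J.~\L{}\k{a}cki.
Improved deterministic algorithms for decremental reachability and strongly connected components.
\emph{ACM Trans. Algorithms} 9(3), 2013.

\bibitem[LPvL88]{LPvL88}
J.~A. La Poutr\'e and J.~van Leeuwen.
Maintenance of transitive closures and transitive reductions of graphs.
In \emph{WG '87}, LNCS 314, 1988.

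\bibitem[RZ16]{RZ16}
L.~Roditty and U.~Zwick.
A fully dynamic reachability algorithm for directed graphs with an almost linear update time.
\emph{SIAM J. Comput.} 45(3), 2016.

\bibitem[San04]{San04}
P.~Sankowski.
Dynamic transitive closure via dynamic matrix inverse.
In \emph{FOCS}, 2004.

\bibitem[San05]{San05}
P.~Sankowski.
Subquadratic algorithm for dynamic shortest distances.
In \emph{COCOON}, 2005.

\bibitem[Sub26]{MM26}
\emph{Subquadratic time matrix multiplication data structures beyond the dual exponent, with applications}.
Preprint, arXiv:2612.46974.

\bibitem[Tar72]{Tar72}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.} 1(2), 1972.

\bibitem[UY91]{UY91}
J.~D. Ullman and M.~Yannakakis.
High-probability parallel transitive-closure algorithms.
\emph{SIAM J. Comput.} 20(1), 1991.

\bibitem[WXXZ24]{WXXZ24}
V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou.
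New bounds for matrix multiplication: from alpha to omega.
In \emph{SODA}, 2024.

\end{thebibliography}

\end{document}
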